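\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{rem*}{Remark}
\renewcommand{\proofname}{\bf Proof}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}

\title[Positivity of integrated random walks via convolution]{Positivity of integrated random walks via a convolution identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50, 60F17}
\keywords{Integrated random walk, persistence, skip-free walk, convex minorant, Tauberian theorem}

\begin{abstract}
Let $p_N$ be the probability that the first $N$ partial sums of a centered random walk are all positive. Vysotsky proved that $p_N \sim C N^{\frac{1}{2\alpha}-\frac12}$ for right-exponential and right-continuous walks in the domain of normal attraction of a stable law of index $1<\alpha\le 2$. We give a short proof of this theorem. For such walks, the decomposition of Dembo, Ding and Gao yields an exact convolution identity for $p_N$, and the asymptotics follow on taking the square root of a generating function. The proof covers the whole domain of attraction and gives a simple formula for $C$.
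\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
How likely is the area under a centered random walk to remain positive up to a large time? Let $X, X_1, X_2, \dots$ be i.i.d. non-degenerate random variables with $\E X=0$. Put
$$S_n:=X_1+\dots+X_n, \qquad A_n:=S_1+\dots+S_n, \qquad S_0=A_0=0.$$
The question concerns the decay of the persistence probabilities
$$p_N:=\P\{A_1>0,\dots,A_N>0\}$$
of the {\it integrated random walk} $A_n$. Our subject is the theorem of Vysotsky~\cite{V14}, which gives the sharp asymptotics of $p_N$ for two classes of walks. We deduce it from an elementary identity and classical limit theorems that involve no conditioning.

\subsection{The background}
Sinai~\cite{Sinai} showed that $p_N$ is of order $N^{-1/4}$ for the simple random walk. Three approaches to more general walks have been developed since.

The first, Sinai's own, cuts the trajectory of $S_n$ into independent cycles and applies fluctuation theory to their areas. It was extended by Vysotsky~\cite{V10, V14}. The sharp result of~\cite{V14} rests on a bivariate Sparre-Andersen theorem, the joint tails of the length and the area of a cycle, conditional functional limit theorems, and a separate study of the last incomplete cycle. Berger and B\'ethencourt~\cite{BB} found a short version of this approach for symmetric birth-death chains, which gives bounds up to constant factors. Berger, B\'ethencourt and Tardif~\cite{BBT} obtained sharp results for continuous-time processes that cannot jump over zero.

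The second approach is coupling with a Brownian motion, used by Aurzada and Dereich~\cite{AD}. Denisov and Wachtel~\cite{DW} combined it with the construction of a harmonic function and proved that $p_N\sim CN^{-1/4}$ whenever $\E|X|^{2+\delta}<\infty$ for some $\delta>0$. This moment condition excludes the case $\alpha<2$ of Vysotsky's theorem and a part of the case $\alpha=2$.

The third approach, due to Dembo, Ding and Gao~\cite{DDG}, is the one we follow. They add a linear drift to $A_n$, split the path at its extremum and integrate over the drift. This bounds convolutions of persistence probabilities from above and below, and gives the order of $p_N$ for all walks of finite variance and for some walks with $\alpha<2$. The same computation, phrased in terms of the slopes of a concave majorant, was used for Gaussian processes by Molchan~\cite{Molchan} and by Aurzada and Buck~\cite{AB}. Identity~\eqref{length} below belongs to these works: it is implicit in~\cite[Sec.~3]{DDG}, and its Gaussian counterpart appears in~\cite[Sec.~4]{AB}. Taking the square root of a generating function is also how~\cite[Sec.~2]{DDG} treats non-integrated symmetric walks.

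What we add is the observation that for the walks of~\cite{V14} no inequalities are needed. For right-exponential walks, the terms of~\eqref{length} factorize exactly into persistence probabilities. For right-continuous walks, the same happens if one counts integer drifts instead of integrating over all drifts.

\subsection{Results and organization of the paper}
The walk is called {\it right-exponential} if $\P\{X>x\}=qe^{-ax}$ for all $x\ge 0$ and some $a,q>0$. It is called {\it right-continuous} if $X$ is integer-valued and $X\le 1$. In these two cases we put, respectively,
\begin{equation}\label{kappa}
\kappa:=\frac{1}{aq} \qquad\mbox{and}\qquad \kappa:=1+\sum_{n=1}^\infty \P\{A_1\ge 0,\dots,A_n\ge 0,\ A_n=S_n=0\}.
\end{equation}

We assume that $X$ is in the domain of attraction of a stable law of index $1<\alpha\le2$. As $\E X=0$, this means that
\begin{equation}\label{DA}
S_n/b_n \stackrel{\mathcal D}{\longrightarrow} Z(1), \qquad b_n=n^{1/\alpha}\ell(n),
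\end{equation}
where $\ell$ is slowly varying and $Z$ is a non-degenerate centered $\alpha$-stable L\'evy process; see Feller~\cite[Ch.~XVII.5]{Feller}. Normal attraction is the case $\ell\equiv 1$. Define
$$m:=\E\sup_{0<t\le 1}\Bigl(-\frac1t\int_0^t Z(y)\,dy\Bigr).$$

\begin{theo}\label{SHARP}
Let $S_n$ be a centered right-exponential or right-continuous random walk satisfying~\eqref{DA}. Then $\kappa$ and $m$ are positive and finite, and as $N\to\infty$,
$$p_N\sim C\sqrt{\frac{b_N}{N}}, \qquad\mbox{where}\quad C:=\frac{1}{\Gamma(\frac12+\frac1{2\alpha})}\sqrt{\frac{2m\,\Gamma(1+\frac1\alpha)}{\kappa}}.$$
In particular, $N^{\frac12-\frac1{2\alpha}}p_N\to C$ in the case of normal attraction.
\end{theo}

The last assertion contains Theorem~1 of~\cite{V14}. That theorem also assumes that the series $\sum_n \frac1n(\P\{S_n>0\}-\frac1\alpha)$ converges, a condition we never use.

\begin{rem*}
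If $\E X^2=\sigma^2<\infty$ and $b_n=\sqrt n$, then $m=3\sigma/(4\sqrt{2\pi})$. Hence for a right-exponential walk of finite variance,
\begin{equation}\label{C2}
\lim_{N\to\infty}N^{1/4}p_N=\frac{\P\{X>0\}}{\Gamma(3/4)}\sqrt{\frac{3\sigma}{2\sqrt2\,\E|X|}}.
\end{equation}
\end{rem*}

In~\cite{V14} this limit is represented by a multiple integral and estimated within a factor of two; \eqref{C2} is $\sqrt{3/8}$ times the upper estimate given there. The problem of describing Vysotsky's constant more explicitly was raised by Donderwinkel and Kolesnik~\cite[Sec.~5]{DK}. For bridges, a lattice factor of the same kind as $\kappa$ occurs in Balister et al.~\cite{BDGJS}.

The convolution identities are derived in Sec.~\ref{SEC PARTITION}. Their right-hand sides are expectations of a simple functional of the walk, whose growth is found in Sec.~\ref{SEC AVERAGES}. Sec.~\ref{SEC SHARP} puts the two together and ends with the computation behind the remark, which is not needed for the theorem.

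\section{Partitioning by the minimum and convolution identities}\label{SEC PARTITION}

\subsection{Partitioning the drifts}
For $n\ge1$, define the {\it maximal average}
$$U_n=u_n(X_1,\dots,X_{n-1}):=\max_{1\le j\le n}\Bigl(-\frac{A_{j-1}}{j}\Bigr).$$
Here $u_n$ is a non-random function, which we shall also apply to other strings of $n-1$ increments. Clearly, $0=U_1\le U_2\le\dots$ and $U_n\le\max_{k\le n}|S_k|$, so $U_n$ is integrable. Let $(U_n')$ be a copy of $(U_n)$ such that $X$, $(U_n)$ and $(U_n')$ are independent.

\begin{lem}\label{PARTITION}
For any centered random walk and any $n\ge2$,
\begin{equation}\label{length}
\sum_{k=1}^{n-1}\E\bigl(X-U_k-U'_{n-k}\bigr)^+=2\,\E U_n.
\end{equation}
If the walk is integer-valued, then also
\begin{equation}\label{count}
\sum_{k=1}^{n-1}\E\bigl(X-\lceil U_k\rceil-\lfloor U'_{n-k}\rfloor\bigr)^+=\E\lceil U_n\rceil+\E\lfloor U_n\rfloor.
\end{equation}
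\end{lem}

\begin{proof}
Fix $n$, and consider the extreme slopes to the left and to the right of a point $k$:
$$L_k:=\max_{1\le j\le k}\frac{A_k-A_{k-j}}{j}, \qquad R_k:=\min_{1\le j\le n-k}\frac{A_{k+j}-A_k}{j},$$
with $L_0:=-\infty$ and $R_n:=+\infty$. For $t\in\R$, the sequence $(A_i-ti)_{0\le i\le n}$ attains its minimum for the last time at $i=k$ if and only if $L_k\le t<R_k$. So every $t$ lies in exactly one of the possibly empty intervals $[L_k,R_k)$, $0\le k\le n$. Removing the first and the last of them, we see that $R_0\le L_n$ and
\begin{equation}\label{union}
[R_0,L_n)=\bigsqcup_{k=1}^{n-1}\,[L_k,R_k).
\end{equation}

Since
$$A_k-A_{k-j}=jS_k-\sum_{i=1}^{j-1}(S_k-S_{k-i}), \qquad A_{k+j}-A_k=jS_{k+1}+\sum_{i=1}^{j-1}(S_{k+1+i}-S_{k+1}),$$
the finite endpoints are
\begin{equation}\label{LR}
L_k=S_k+u_k(X_k,X_{k-1},\dots,X_2), \qquad R_k=S_{k+1}-u_{n-k}(X_{k+2},\dots,X_n).
\end{equation}
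Thus $\E L_n=\E U_n$ and $\E R_0=-\E U_n$. For $1\le k\le n-1$, the two strings in~\eqref{LR} and the increment $X_{k+1}=S_{k+1}-S_k$ are independent, so $R_k-L_k$ is distributed as $X-U_k-U'_{n-k}$. Taking expected lengths in~\eqref{union} gives~\eqref{length}.

For~\eqref{count}, take instead the expected number of integer points in~\eqref{union}. An interval $[x,y)$ contains $(\lceil y\rceil-\lceil x\rceil)^+$ integers, and for an integer-valued walk \eqref{LR} gives $\lceil L_k\rceil=S_k+\lceil u_k(\cdots)\rceil$ and $\lceil R_k\rceil=S_{k+1}-\lfloor u_{n-k}(\cdots)\rfloor$.
\end{proof}

\subsection{Right-exponential and right-continuous walks}
Put $\bar p_n:=\P\{A_1\ge0,\dots,A_n\ge0\}$ and $\bar p_0:=1$. We have $p_n=\P\{R_0>0\}$ in the notation of the last proof. Hence, by~\eqref{LR} and the definition of $U_n$,
\begin{equation}\label{pU}
p_n=\P\{X>U_n\}, \qquad \bar p_{n-1}=\P\{U_n=0\} \qquad (n\ge1).
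\end{equation}
The next statement is the key to the theorem.

\begin{prop}\label{CONV}
Let $S_n$ be a centered random walk and let $n\ge2$. If the walk is right-exponential, then
\begin{equation}\label{conv exp}
\kappa\sum_{k=1}^{n-1}p_k\,p_{n-k}=2\,\E U_n.
\end{equation}
If it is right-continuous, then
\begin{equation}\label{conv cont}
\sum_{k=1}^{n-1}\bar p_{k-1}\,p_{n-k}=\E\lceil U_n\rceil+\E\lfloor U_n\rfloor.
\end{equation}
\end{prop}

\begin{proof}
{\it Case 1: the walk is right-exponential.} Recall that $U_k\ge0$. By~\eqref{pU}, $p_k=q\,\E e^{-aU_k}$. Since $\E(X-x)^+=\frac qa e^{-ax}$ for $x\ge0$, the $k$th term of~\eqref{length} equals
$$\frac qa\,\E e^{-aU_k}\,\E e^{-aU_{n-k}}=\kappa\,p_k\,p_{n-k}.$$

{\it Case 2: the walk is right-continuous.} As $X\le1$, the variable $(X-\lceil U_k\rceil-\lfloor U'_{n-k}\rfloor)^+$ is the indicator of the event
$$\{U_k=0,\ X=1,\ U'_{n-k}<1\}=\{U_k=0\}\cap\{X>U'_{n-k}\}.$$
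By independence and~\eqref{pU}, the $k$th term of~\eqref{count} equals $\bar p_{k-1}\,p_{n-k}$.
\end{proof}

To use~\eqref{conv cont}, we express $\bar p_n$ through $p_n$. Put $v_0=w_0:=1$, and for $n\ge1$,
$$v_n:=\P\{A_1,\dots,A_n\ge0,\ A_n=0\}, \qquad w_n:=\P\{A_1,\dots,A_n\ge0,\ A_n=S_n=0\}.$$

\begin{lem}\label{TIES}
For a centered right-continuous walk, $1\le\kappa=\sum_{n\ge0} w_n\le\sum_{n\ge0} v_n<\infty$ and
\begin{equation}\label{ties}
\bar p_n=v_n+\sum_{k=0}^{n-1}w_k\,p_{n-k} \qquad (n\ge0).
\end{equation}
\end{lem}

\begin{proof}
If $A_0,\dots,A_k\ge0$ and $A_k=0$, then $S_k\le0$. If in addition $X_{k+1}<0$, then $A_{k+1}<0$. Therefore $v_k\,\P\{X<0\}\le\bar p_k-\bar p_{k+1}$, and so $\sum_k v_k\le 1/\P\{X<0\}$.

Now split the event $\{A_1,\dots,A_n\ge0\}$ according to the last $k\in\{0,\dots,n\}$ with $A_k=0$. The value $k=n$ contributes $v_n$. If $k<n$, then $S_k\le0<A_{k+1}=S_{k+1}\le S_k+1$, which forces $S_k=0$. Thus the pair $(A,S)$ starts afresh from $(0,0)$ at time $k$, and the contribution is $w_k\,p_{n-k}$.
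\end{proof}

\section{Maximal averages of asymptotically stable random walks}\label{SEC AVERAGES}

We need two classical consequences of~\eqref{DA}. First, the processes $Z_n(t):=S_{\lfloor nt\rfloor}/b_n$ converge weakly to $Z$ in the Skorokhod space $D[0,1]$; see Skorokhod~\cite{Skor}. Second, $\sup_n\E|S_n/b_n|^r<\infty$ for $0<r<\alpha$; see Ibragimov and Linnik~\cite[Lemma~5.2.2]{IL}.

\begin{lem}\label{AVERAGE}
For any centered walk satisfying~\eqref{DA}, we have $\E U_n/b_n\to m\in(0,\infty)$.
\end{lem}

\begin{proof}
For $f\in D[0,1]$, let $g_f(t):=\int_0^1f(ty)\,dy$, which equals $\frac1t\int_0^tf(y)\,dy$ for $t>0$. Put $\Phi(f):=\sup_{0\le t\le1}(-g_f(t))$. The function $g_{Z_n}$ vanishes on $[0,1/n]$, takes the value $A_{j-1}/(jb_n)$ at $j/n$, and is monotone between consecutive such points, where it has the form $c+c'/t$. Hence $\Phi(Z_n)=U_n/b_n$.

The functional $\Phi$ is continuous on $D[0,1]$. Indeed, let $f_n\to f$ in $D[0,1]$ and $t_n\to t$. The $f_n$ are uniformly bounded, and $f_n(t_ny)\to f(ty)$ whenever $f$ is continuous at $ty$. This is so for almost every $y$, also when $t=0$. By bounded convergence, $g_{f_n}(t_n)\to g_f(t)$. As $[0,1]$ is compact, it follows that $g_{f_n}\to g_f$ uniformly.

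Thus $U_n/b_n\to\Phi(Z)$ in distribution. These variables are uniformly integrable, since for $1<r<\alpha$ Doob's inequality gives
$$\sup_n\E(U_n/b_n)^r\le\Bigl(\frac r{r-1}\Bigr)^r\sup_n\E|S_n/b_n|^r<\infty.$$
So $\E U_n/b_n\to\E\Phi(Z)=m<\infty$. Finally, $m>0$ because $\Phi(Z)\ge0$ and $\Phi(Z)\ge-\int_0^1Z(y)\,dy$, while this integral is distributed as the centered non-degenerate variable $(1+\alpha)^{-1/\alpha}Z(1)$.
\end{proof}

\section{Sharp asymptotics of $p_N$}\label{SEC SHARP}

We now prove Theorem~\ref{SHARP}. The tool is Karamata's theorem for power series (Feller~\cite[Ch.~XIII.5, Theorem~5]{Feller}): if $c_n\ge0$ is monotone, $\rho>0$ and $l$ is slowly varying, then
\begin{equation}\label{Karamata}
c_n\sim\frac{n^{\rho-1}l(n)}{\Gamma(\rho)}\ \mbox{ as } n\to\infty \quad\Longleftrightarrow\quad \sum_n c_ns^n\sim\frac{l(1/(1-s))}{(1-s)^{\rho}}\ \mbox{ as } s\uparrow1.
\end{equation}
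For $0\le s<1$, put $P(s):=\sum_{n\ge1}p_ns^n$ and $M(s):=\sum_{n\ge1}s^n\,\E U_n$.

\medskip
{\it Step 1.} The sequence $\E U_n$ is non-decreasing, so Lemma~\ref{AVERAGE} and~\eqref{Karamata} give
\begin{equation}\label{M}
M(s)\sim m\,\Gamma\Bigl(1+\frac1\alpha\Bigr)\frac{\ell(1/(1-s))}{(1-s)^{1+1/\alpha}}, \qquad s\uparrow1.
\end{equation}

{\it Step 2.} We claim that
\begin{equation}\label{square}
\kappa P(s)^2\sim2M(s), \qquad s\uparrow1.
\end{equation}
For a right-exponential walk the two sides are equal, by~\eqref{conv exp} and $U_1=0$.

For a right-continuous walk, let $V(s):=\sum_{n\ge0}v_ns^n$ and $W(s):=\sum_{n\ge0}w_ns^n$. By~\eqref{ties}, $\sum_{n\ge0}\bar p_ns^n=V(s)+W(s)P(s)$. Since $\lceil x\rceil+\lfloor x\rfloor$ differs from $2x$ by at most one, \eqref{conv cont} and~\eqref{M} yield
$$sP(s)\bigl(V(s)+W(s)P(s)\bigr)=2M(s)+O\Bigl(\frac1{1-s}\Bigr)\sim2M(s).$$
By Lemma~\ref{TIES}, $V(s)$ is bounded and $W(s)\to\kappa\in[1,\infty)$. As $M(s)\to\infty$, we must have $P(s)\to\infty$, and~\eqref{square} follows.

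\medskip
{\it Step 3.} Put $\rho:=\frac12+\frac1{2\alpha}$. Taking square roots in~\eqref{square} and using~\eqref{M}, we get
$$P(s)\sim C\,\Gamma(\rho)\,\frac{\sqrt{\ell(1/(1-s))}}{(1-s)^{\rho}}, \qquad s\uparrow1.$$
The sequence $p_N$ is non-increasing, so~\eqref{Karamata} gives $p_N\sim CN^{\rho-1}\sqrt{\ell(N)}=C\sqrt{b_N/N}$. This proves Theorem~\ref{SHARP}. \qed

\medskip
It remains to justify the remark. By scaling, we may assume that $Z$ is a standard Brownian motion. Let $T$ be the first $t>0$ with $t+\int_0^tZ(y)\,dy=0$. McKean~\cite{McKean} showed that $(T,|1+Z(T)|)$ has the density
$$\frac{3h}{\pi\sqrt2\,t^2}\,e^{-2(1-h+h^2)/t}\int_0^{4h/t}\frac{e^{-3\theta/2}}{\sqrt{\pi\theta}}\,d\theta, \qquad t,h>0.$$
For $x>0$, we have $\Phi(Z)\ge x$ if and only if $xt+\int_0^tZ(y)\,dy$ has a zero in $(0,1]$. By scaling, the first positive zero is distributed as $x^2T$. Hence $m=\E T^{-1/2}$. Substituting $\theta=4hz^2/t$ and integrating in $t$ first, we obtain
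$$m=\frac{3}{\pi^{3/2}\sqrt2}\int_0^1\!\!\int_0^\infty\frac{h^{3/2}\,dh\,dz}{(1+(3z^2-1)h+h^2)^2}=\frac{3}{2\sqrt{2\pi}}\int_0^1\frac{dz}{(1+3z^2)^{3/2}}=\frac{3}{4\sqrt{2\pi}}.$$
The inner integral is found by differentiating $\int_0^\infty h^{1/2}(1+ch+h^2)^{-1}dh=\pi(c+2)^{-1/2}$ in $c$. Finally, a centered right-exponential walk has $\E|X|=2q/a$, so $\kappa=\E|X|/(2q^2)$ with $q=\P\{X>0\}$. Now~\eqref{C2} follows from Theorem~\ref{SHARP}.

\end{document}
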